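\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\reg}[1]{\mathsf{#1}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\DeclareMathOperator*{\Var}{Var}

\begin{document}

\title{A Simple Quantum Walk for Junta Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-junta is a Boolean function in which at most $k$ of the $n$ variables matter.
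Ambainis, Belovs, Regev and de Wolf showed that $O(\sqrt{k/\eps}\log k)$ quantum queries suffice to tell $k$-juntas from functions at distance at least $\eps$ from all of them, and that with slightly more queries this can be done in time $\tO(n\sqrt{k/\eps})$.
Their proof relies on the adversary bound, a gapped group testing algorithm, and the representation theory of the symmetric group.
We give a short, self-contained proof that needs none of these.
Our tester alternates two reflections for a random number of steps and then checks whether it is still in its initial state.
One reflection is about the Fourier state of the function, and the other comes from a P\'olya urn.
The tester makes $O(\sqrt{k\log k/\eps})$ queries, and the same circuit runs in time $\tO(n\sqrt{k/\eps})$.
\end{abstract}

\section{Introduction}

\subsection{Quantum property testing}

A property tester inspects a small part of a large object.
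It must accept if the object has some fixed property, and reject if the object would need substantial changes to acquire it.
A quantum tester may inspect the object in superposition, which for a number of properties lowers the cost; see the survey~\cite{MdW}.
Many of these speed-ups are obtained through general theorems on query complexity.
Such theorems do not supply small circuits, so bounding the running time becomes a second problem.
This paper is about a case where one elementary algorithm solves both problems.

\subsection{Junta testing}

A function $f\colon\{0,1\}^n\to\{\pm1\}$ is a \emph{$k$-junta} if its value is determined by some $k$ of its variables.
It is \emph{$\eps$-far} from being one if every $k$-junta disagrees with it on at least an $\eps$ fraction of the inputs.
\begin{quote}
{\bf $k$-junta testing.}
Using an oracle for $f$, accept with probability at least $2/3$ if $f$ is a $k$-junta, and reject with probability at least $2/3$ if $f$ is $\eps$-far from being one.
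\end{quote}

The classical study of this problem goes back to Fischer et al.~\cite{FKRSS}.
Blais~\cite{Blais} solved it with $O(k\log k+k/\eps)$ queries, which is optimal for constant~$\eps$~\cite{Saglam}.
At{\i}c{\i} and Servedio~\cite{AS} used Fourier sampling to get a quantum tester with $O(k/\eps)$ queries.

The quadratic speed-up is due to Ambainis, Belovs, Regev and de Wolf~\cite{ABRW}.
Their main theorem consists of a tester with $O(\sqrt{k/\eps}\log k)$ queries, and a variant with $\tO(\sqrt{k/\eps})$ queries and time $\tO(n\sqrt{k/\eps})$~\cite[Theorems 4.1 and 5.4]{ABRW}.
They first solve a gapped version of group testing by means of the adversary bound.
They then compose this solution with an influence tester at each of $O(\log k)$ scales, and add a separate test for very small influences.
For the time bound they decompose the permutation module on subsets into Specht modules and implement a Schur--Weyl-type transform.

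Bun, Kothari and Thaler~\cite{BKT} proved a lower bound of $\widetilde\Omega(\sqrt k)$, since improved to $\Omega(\sqrt k)$~\cite{BGY,KMSS}.
Recently Bao, Gao and Yao~\cite{BGY} showed that the query complexity is $\Theta(\sqrt{k/\eps})$ when $n\ge 2k$ and $2^{-k/16}\le\eps\le1/8$.
Their tester has several stages.
It runs preliminary tests for frequent and for very rare variables, locates a suitable scale by sampling and quantum minimum finding, and ends with a gap test adapted from the group testing solution of~\cite{ABRW}.

We give a new proof of the main theorem of~\cite{ABRW}, with one algorithm for both of its parts.

\medskip\noindent
{\bf Main theorem (informal).}
$k$-juntas can be tested by a quantum algorithm that makes $O(\sqrt{k\log k/\eps})$ queries and runs in time $\tO(n\sqrt{k/\eps})$.
\medskip

The query bound is a factor $\sqrt{\log k}$ better than that of~\cite{ABRW}, and a factor $\sqrt{\log k}$ worse than that of~\cite{BGY}.
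Our contribution is the simplicity of the algorithm and of its analysis.

\paragraph{The idea.}
A Fourier sample is a random set $T$ of variables, drawn with probability $\hf(T)^2$.
One can test juntas by adding such samples to a set $U$ until $|U|>k$.
This process is irreversible, so the usual quantum speed-up of random walks does not apply to it.
We make it reversible by letting it forget.
On receiving $T$, the process stops if $|U\cup T|>k$.
Otherwise it decides afresh, by drawing from an urn, which elements of $T$ belong to $U$.

Start this process at $U=\emptyset$.
If $f$ is a junta, it never stops, and the urn is such that the empty set has stationary probability at least $0.9$.
If $f$ is far from every junta, the expected number of visits to the empty set is only $O(k\log k/\eps)$.
A quantum walk detects the difference in the square root of that many steps.
The algorithm never estimates an influence or chooses a scale.
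It is time-efficient because a draw from the urn is a rotation of one qubit.

\paragraph{Origin of the ingredients.}
Fourier sampling and Lemma~\ref{lem:far} come from~\cite{AS}.
The property of the samples that we test is called \emph{union size testing} in~\cite{BGY}.
Averaging over random subsets of all densities is the key idea of Belovs's group testing algorithm~\cite{Bel15}.
Our Lemma~\ref{lem:variance} can be read as a primal form of the gapped version of that idea in~\cite[Section~3.2]{ABRW}, where a similar beta integral appears.
Both~\cite{ABRW} and~\cite{BGY} certify a non-junta by a set of $k+d$ influential variables, and treat very small influences separately.
Lemma~\ref{lem:set} merges these cases by making the set random.

The walk follows Szegedy's two-reflection scheme~\cite{Szegedy}, applied to an average of projectors as in spectral gap amplification~\cite{SB}.
Its cost has the ``resistance times total weight'' form of~\cite{Bel13}, and a telescoping sum stands in for the effective spectral gap lemma of~\cite{LMRSS}.
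To our knowledge, the urn process and its use for junta testing are new.

\subsection{Some remarks on organization}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:resampling} defines and analyzes the resampling step, with no reference to quantum computation.
The query bound is Theorem~\ref{thm:query} in Section~\ref{sec:algorithm}, and the time bound is Theorem~\ref{thm:time} in Section~\ref{sec:time}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $1\le k<n$ and $0<\eps<1$; for $k\ge n$ there is nothing to test.
We write $[n]=\{1,\dots,n\}$ and identify $n$-bit strings with subsets of $[n]$.
Thus the vectors $\ket U$ with $U\subseteq[n]$ form the standard basis of $n$ qubits.
All vectors are real, all projectors are orthogonal, and $\log$ is to base~2.
The notation $\tO$ hides factors polylogarithmic in $n$ and $1/\eps$.

\subsection{Quantum algorithms}

A query is an application of $O_f\colon\ket z\mapsto f(z)\ket z$.
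Time is the number of queries plus the number of gates from a fixed universal set closed under inverses.
By the Solovay--Kitaev theorem~\cite{DN}, a gate on a constant number of qubits can be approximated within $\eta$ in operator norm (up to a global phase) by $\polylog(1/\eta)$ gates from this set.

The \emph{Hadamard test} of a real unitary $Q$ on a real state $s$ applies $Q$ to $s$, controlled by a qubit in the state $\ket+$, and measures that qubit in the basis $\ket+,\ket-$.
The test \emph{passes} if the outcome is $\ket+$, which has probability $(1+\langle s,Qs\rangle)/2$.

\subsection{Fourier analysis}

For $0<p<1$ and $B\subseteq[n]$, let $\mu_p^B$ be the distribution of a subset of $B$ that contains each element independently with probability $p$, and let $\mu_p=\mu_p^{[n]}$.
By independence, the functions
\[
\chi^p_S(U)=\prod_{i\in S}\frac{p-\mathbf 1[i\in U]}{\sqrt{p(1-p)}}\qquad(S\subseteq[n])
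\]
form an orthonormal basis with respect to $\mu_p$ (see~\cite[Section~8.4]{OD}).
We write $\hc_p(S)$ for the coefficients of a function $c\colon2^{[n]}\to\bR$ in this basis.
The $\chi^p_S$ with $S\cap T=\emptyset$ span the functions that depend only on $U\setminus T$.
So the \emph{influence} of a set $T$ on $c$ has two equivalent definitions:
\begin{equation}
\label{eqn:inf}
\Inf^p_T(c)=\sum_{S\colon S\cap T\ne\emptyset}\hc_p(S)^2
=\min_g\Exp_{U\sim\mu_p}\bigl[(c(U)-g(U\setminus T))^2\bigr],
\end{equation}
where $g$ ranges over the real functions on subsets of $[n]\setminus T$.

For the input $f$ we always take $p=1/2$ and omit it.
As $\sum_T\hf(T)^2=1$, the squares $\hf(T)^2$ form a probability distribution $\cD$ on subsets of $[n]$, and
\[
\Inf_S(f)=\Pr_{T\sim\cD}[T\cap S\ne\emptyset].
\]
If $f$ depends only on the variables in $A$, then every $T$ in the support of $\cD$ is a subset of~$A$.
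The following converse is all we need to know about non-juntas.

\begin{lem}[\cite{AS}]
\label{lem:far}
Let $f$ be $\eps$-far from being a $k$-junta, and let $|A|\le k$. Then $\Pr_{T\sim\cD}[T\not\subseteq A]\ge\eps$.
\end{lem}

\begin{proof}
The probability is $\Inf_{[n]\setminus A}(f)$, which by~\eqref{eqn:inf} equals $\Exp[(f-g)^2]$ for some real function $g$ of the variables in $A$.
The sign of $g$ (say $+1$ where $g=0$) is a $k$-junta, so it differs from $f$ on at least an $\eps$ fraction of the inputs.
On each of those, $(f-g)^2\ge1$.
\end{proof}

\section{Resampling a subset}
\label{sec:resampling}

Fix
\[
\alpha=\frac1{10\lceil\log(2k)\rceil}.
\]
From now on, $\Exp_p$ is the expectation over $p\in(0,1)$ with probability density $\alpha p^{\alpha-1}$.
For integers $w,b\ge0$, Euler's beta integral gives
\[
M(w,b):=\Exp_p\bigl[p^w(1-p)^b\bigr]=\frac{\alpha\,\Gamma(w+\alpha)\,\Gamma(b+1)}{\Gamma(w+b+\alpha+1)}.
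\]
Hence $M(0,0)=1$ and
\begin{equation}
\label{eqn:urn}
\frac{M(w+1,b)}{M(w,b)}=\frac{w+\alpha}{w+b+\alpha+1},\qquad
\frac{M(w,b+1)}{M(w,b)}=\frac{b+1}{w+b+\alpha+1}.
\end{equation}
These are the transition probabilities of a P\'olya urn.
We give each set $U\subseteq[n]$ of size at most $k$ the weight
\[
\nu(U)=M(|U|,k-|U|)=\Exp_p\bigl[p^{|U|}(1-p)^{k-|U|}\bigr].
\]

Call a pair $(T,V)$ of subsets of $[n]$ \emph{admissible} if $T\cap V=\emptyset$ and $|T|+|V|\le k$.
For such a pair, let
\[
\pi_{T,V}=\sum_{Z\subseteq T}\sqrt{\nu(V\cup Z)}\;\ket{V\cup Z}.
\]
For each $T$, let $P_T$ be the projector onto the span of the vectors $\pi_{T,V}$ with $(T,V)$ admissible.
(If $|T|>k$, then $P_T=0$.)
This is the symmetrized form of the step described in the introduction, which keeps $U\setminus T$ and redraws $U\cap T$ according to the weights~$\nu$.

\begin{thm}
\label{thm:resampling}
The projectors $P_T$ have the following properties.
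\begin{itemize}\itemsep0pt
\item[(a)] If $f$ is a $k$-junta, there is a unit vector $v$ with $v_\emptyset^2\ge0.9$ such that $P_Tv=v$ whenever $\hf(T)\ne0$.
\item[(b)] If $f$ is $\eps$-far from being a $k$-junta, then every vector $x=\sum_Ux_U\ket U$ satisfies
\[
\Exp_{T\sim\cD}\|x-P_Tx\|^2\ge\frac{\alpha\eps}{24k}\,x_\emptyset^2 .
\]
\end{itemize}
\end{thm}

\subsection{Juntas}

\begin{proof}[Proof of Theorem~\ref{thm:resampling}(a)]
Let $A$ be a set of exactly $k$ variables that determine $f$, and put
\[
v=\sum_{U\subseteq A}\sqrt{\nu(U)}\;\ket U.
\]
This is a unit vector, since $\sum_{U\subseteq A}p^{|U|}(1-p)^{k-|U|}=1$ for every $p$.
If $\hf(T)\ne0$, then $T\subseteq A$ and $v=\sum_{V\subseteq A\setminus T}\pi_{T,V}$, so $P_Tv=v$.
Finally, by~\eqref{eqn:urn},
\[
v_\emptyset^2=M(0,k)=\prod_{j=1}^k\Bigl(1-\frac\alpha{j+\alpha}\Bigr)\ge1-\alpha(1+\ln k)\ge0.9 .\qedhere
\]
\end{proof}

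\subsection{Non-juntas}

Part~(b) rests on two lemmas.
The first lets us replace the Fourier sample $T$ by a random set $B$ of more than $k$ variables.
The second handles one such $B$.
If $|B|=k+d$, the first lemma costs a factor of order $d$ and the second gains it back.
This is why the algorithm does not have to know~$d$.

\begin{lem}
\label{lem:set}
Let $f$ be $\eps$-far from being a $k$-junta.
There are an integer $d\in[k]$ and a random set $B\subseteq[n]$, always of size $k+d$, such that
\[
\Pr_B[B\cap S\ne\emptyset]\le\frac{4d}\eps\Pr_{T\sim\cD}[T\cap S\ne\emptyset]\qquad\text{for all }S\subseteq[n].
\]
\end{lem}

\begin{proof}
Number the variables in order of non-increasing $\Pr[i\in T]$, and let $\tau=\Pr[k+1\in T]$.
Lemma~\ref{lem:far} with $A=[k]$ shows that $\tau>0$.
Take $d=\min\{k,\lceil\eps/(2\tau)\rceil\}$, so that $(d-1)\tau\le\eps/2$.

Consider any set $C$ with $|C|<k+d$, and let $A$ consist of its $k$ smallest elements (or all of them, if there are fewer).
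Then $C\setminus A$ has at most $d-1$ elements, all greater than $k$.
By Lemma~\ref{lem:far},
\begin{equation}
\label{eqn:escape}
\Pr[T\not\subseteq C]\ge\Pr[T\not\subseteq A]-(d-1)\tau\ge\eps/2.
\end{equation}

We grow $B$ one element at a time, starting from $[k]$ if $d<k$ and from $\emptyset$ if $d=k$.
While $|B|<k+d$, draw $T\sim\cD$ conditioned on $T\not\subseteq B$, and add the smallest element of $T\setminus B$ to~$B$.
There are at most $2d$ steps.
By~\eqref{eqn:escape}, each step adds an element of $S$ with probability at most $(2/\eps)\Pr[T\cap S\ne\emptyset]$, whatever happened before.
If $S$ is disjoint from the initial set, a union bound finishes the proof.
Otherwise $d<k$ and $S$ meets $[k]$.
Then $\Pr[T\cap S\ne\emptyset]\ge\tau\ge\eps/(2d)$, and the claimed upper bound exceeds~1.
\end{proof}

\begin{lem}
\label{lem:variance}
Let $|B|=k+d$ with $d\in[k]$, and let $c\colon2^B\to\bR$ satisfy $c(B)=0$. Then
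\[
\Exp_p\Bigl[(1-p)^{-d}\Var_{U\sim\mu_p^B}[c(U)]\Bigr]\ge\frac{\alpha d}{6k}\,c(\emptyset)^2.
\]
\end{lem}

\begin{proof}
Let $m(p)$ and $\sigma(p)^2$ be the mean and the variance of $c(U)$ for $U\sim\mu_p^B$.
The mean is a polynomial in $p$ with $m(0)=c(\emptyset)$ and $m(1)=0$.
Differentiating the probabilities $p^{|U|}(1-p)^{|B|-|U|}$ gives
\[
m'(p)=\Exp_{U\sim\mu_p^B}\Bigl[c(U)\,\frac{|U|-p|B|}{p(1-p)}\Bigr].
\]
The fraction has mean $0$ and variance $|B|/(p(1-p))$.
So $m'(p)^2\le2k\,\sigma(p)^2/(p(1-p))$ by Cauchy--Schwarz (this is the Cram\'er--Rao inequality).
We integrate $|m'|$ and apply Cauchy--Schwarz once more:
\[
c(\emptyset)^2\le\biggl(\int_0^1\frac{\sqrt{2k}\,\sigma(p)}{\sqrt{p(1-p)}}\dd p\biggr)^2
\le\int_0^1\alpha p^{\alpha-1}(1-p)^{-d}\sigma(p)^2\dd p\;\cdot\;\frac{2k}\alpha\int_0^1p^{-\alpha}(1-p)^{d-1}\dd p.
\]
The first integral on the right is the expectation in the statement.
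Splitting the second at $p=1/d$, we see that it is at most
\[
\int_0^{1/d}p^{-\alpha}\dd p+d^\alpha\int_0^1(1-p)^{d-1}\dd p=\Bigl(\frac1{1-\alpha}+1\Bigr)\frac{d^\alpha}d\le\frac3d,
\]
because $\alpha\le1/10$ and $d^\alpha\le k^\alpha\le2^{1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resampling}(b)]
Define $c(U)=x_U/\sqrt{\nu(U)}$ if $|U|\le k$, and $c(U)=0$ otherwise.
Fix $T$ and write $P_Tx=\sum_Vg(V)\pi_{T,V}$, where the sum is over the $V$ with $(T,V)$ admissible.
Set $g(V)=0$ for all other $V\subseteq[n]\setminus T$.
If $|U|\le k$, the $U$-entry of $x-P_Tx$ is $\sqrt{\nu(U)}\,(c(U)-g(U\setminus T))$.
If $|U|>k$, then $(T,U\setminus T)$ is not admissible, so $c(U)=g(U\setminus T)=0$.
By the definition of $\nu$ and by~\eqref{eqn:inf},
\begin{equation}
\label{eqn:one}
\|x-P_Tx\|^2\ge\Exp_p\sum_{U\subseteq[n]}p^{|U|}(1-p)^{k-|U|}\bigl(c(U)-g(U\setminus T)\bigr)^2
\ge\Exp_p\bigl[(1-p)^{k-n}\Inf_T^p(c)\bigr].
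\end{equation}
Next, take $d$ and $B$ from Lemma~\ref{lem:set}. For each $p$,
\begin{equation}
\label{eqn:two}
\Exp_{T\sim\cD}\Inf_T^p(c)=\sum_S\hc_p(S)^2\Pr[T\cap S\ne\emptyset]
\ge\frac\eps{4d}\sum_S\hc_p(S)^2\Pr[B\cap S\ne\emptyset]=\frac\eps{4d}\Exp_B\Inf_B^p(c).
\end{equation}
To bound $\Inf_B^p(c)$, use the last expression in~\eqref{eqn:inf} and keep only the terms with $U\subseteq B$.
This event has probability $(1-p)^{n-k-d}$.
Conditioned on it, $U$ has distribution $\mu_p^B$ and $U\setminus B$ is constant. Hence
\begin{equation}
\label{eqn:three}
\Inf_B^p(c)\ge(1-p)^{n-k-d}\Var_{U\sim\mu_p^B}[c(U)].
\end{equation}
Since $|B|>k$, we have $c(B)=0$. Combining \eqref{eqn:one}--\eqref{eqn:three} with Lemma~\ref{lem:variance} yields
\[
\Exp_{T\sim\cD}\|x-P_Tx\|^2\ge\frac\eps{4d}\cdot\frac{\alpha d}{6k}\,c(\emptyset)^2\ge\frac{\alpha\eps}{24k}\,x_\emptyset^2,
\]
where the last step uses $\nu(\emptyset)\le1$.
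\end{proof}

\section{Quantum algorithm for junta testing}
\label{sec:algorithm}

We now turn Theorem~\ref{thm:resampling} into a tester.

\begin{thm}
\label{thm:query}
Algorithm~\ref{alg:tester} solves the $k$-junta testing problem with $O\bigl(\sqrt{k\log(2k)/\eps}\bigr)$ queries.
\end{thm}

The algorithm acts on two $n$-qubit registers $\reg T$ and $\reg U$.
With $H$ the Hadamard gate, let $F=H^{\otimes n}O_fH^{\otimes n}$.
This unitary is its own inverse, and it maps $\ket\emptyset$ to the Fourier state $\ket{\hf}=\sum_T\hf(T)\ket T$.
Define the projectors
\[
\Pi_1=\ket{\hf}\bra{\hf}\otimes I,\qquad\Pi_2=\sum_{T\subseteq[n]}\ket T\bra T\otimes P_T,
\]
and the reflections $R_j=2\Pi_j-I$.
One step of the walk is $W=R_2R_1$, and the initial state is $s=\ket{\hf}\otimes\ket\emptyset$.
Let $N$ be the smallest power of two with $N\ge50\sqrt{k/(\alpha\eps)}$.

\begin{algorithm}[htb]
\caption{Junta tester}
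\label{alg:tester}
\begin{enumerate}\itemsep0pt
\item Do the following twice, independently:
\begin{itemize}\itemsep0pt
\item Choose $t\in\{0,\dots,N-1\}$ uniformly at random.
\item Prepare $s$ and run the Hadamard test of $W^t$ on it.
\end{itemize}
\item Accept if both tests pass, and reject otherwise.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Preparing $s$ takes one query.
The reflection $R_1$ acts on $\reg T$ as $F(2\ket\emptyset\bra\emptyset-I)F$, so it takes two queries.
The same holds for its controlled version, where only the middle factor needs the control.
The reflection $R_2$ does not depend on $f$.
So there are fewer than $4N$ queries in all, as required.

Each Hadamard test passes with probability $(1+\langle s,y\rangle)/2$, where
\[
y=\frac1N\sum_{t=0}^{N-1}W^ts.
\]

Suppose $f$ is a $k$-junta, and take $v$ from Theorem~\ref{thm:resampling}(a).
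The unit vector $u=\ket{\hf}\otimes v$ is fixed by $\Pi_1$ and $\Pi_2$, and therefore by $W$.
Its inner product with $s$ is $v_\emptyset$.
Splitting $s$ into its components along $u$ and orthogonal to $u$ gives $\langle s,W^ts\rangle\ge v_\emptyset^2-(1-v_\emptyset^2)\ge0.8$ for every~$t$.
The algorithm thus accepts with probability at least $0.9^2=0.81$.

Now suppose $f$ is $\eps$-far from being a $k$-junta.
The sum defining $y$ telescopes to give $Wy-y=(W^Ns-s)/N$, so
\[
\|\Pi_1y-\Pi_2y\|=\tfrac12\|R_1y-R_2y\|=\tfrac12\|Wy-y\|\le1/N.
\]
In particular, $\Pi_1y$ is within distance $1/N$ of the image of $\Pi_2$.
Write $\Pi_1y=\ket{\hf}\otimes x$, and note that $\langle s,y\rangle=\langle s,\Pi_1y\rangle=x_\emptyset$.
By Theorem~\ref{thm:resampling}(b),
\[
\frac{\alpha\eps}{24k}\,\langle s,y\rangle^2\le\sum_T\hf(T)^2\,\|x-P_Tx\|^2=\|(I-\Pi_2)\Pi_1y\|^2\le\frac1{N^2}.
\]
By the choice of $N$ we get $|\langle s,y\rangle|\le0.1$.
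The algorithm thus accepts with probability at most $0.55^2<0.31$.
\end{proof}

\section{Efficient implementation}
\label{sec:time}

The time bound requires no change to the algorithm.

\begin{thm}
\label{thm:time}
Algorithm~\ref{alg:tester} can be implemented in time $O\bigl(n\sqrt{k/\eps}\,\polylog(n/\eps)\bigr)$, with the same number of queries and with error probability at most $1/3$.
\end{thm}

The only operation that needs work is $R_2$.
We build it from Algorithm~\ref{alg:urn}, which draws from the urn~\eqref{eqn:urn} in superposition.
There, $T$ and $U$ denote the current contents of the two registers, $\reg U_i$ is the $i$th qubit of $\reg U$, and $w$ and $r$ are counters of $O(\log n)$ bits, initially zero.

\begin{algorithm}[htb]
\caption{Drawing from the urn}
\label{alg:urn}
\begin{enumerate}\itemsep0pt
\item Add $|U\setminus T|$ to $w$, and add $|T|$ to $r$.
\item For $i=1,\dots,n$, conditioned on $i\in T$:
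\begin{enumerate}\itemsep0pt
\item If $w+r\le k$, apply to $\reg U_i$ the rotation that takes $\ket0$ to $\sqrt{1-\rho}\,\ket0+\sqrt\rho\,\ket1$, where
\[
\rho=\frac{w+\alpha}{k-r+\alpha+1}.
\]
\item Add the bit $\reg U_i$ to $w$, and subtract $1$ from $r$.
\end{enumerate}
\item Subtract $|U|$ from $w$.
\end{enumerate}
\end{algorithm}

\begin{lem}
\label{lem:urn}
Algorithm~\ref{alg:urn} returns both counters to zero, and so implements a unitary $G$ on $\reg T$ and $\reg U$.
For every admissible pair $(T,V)$,
\[
G\,\ket T\ket V=\ket T\otimes\frac{\pi_{T,V}}{\|\pi_{T,V}\|}.
\]
\end{lem}

\begin{proof}
Let $T_i=T\cap\{i,\dots,n\}$.
Just before iteration $i$, in every branch of the superposition, $r=|T_i|$ and $w=|U\setminus T_i|$.
After the loop we therefore have $r=0$ and $w=|U|$, and Step~3 clears~$w$.

Suppose the input $(T,V)$ is admissible.
Then $b=k-r-w$ starts at $k-|T|-|V|\ge0$.
Each iteration with $i\in T$ finds $\reg U_i$ in the state $\ket0$, and its two branches increase either $w$ or $b$ by one.
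In particular, the condition in Step~2(a) always holds.
By~\eqref{eqn:urn}, the two branches have squared amplitudes $\rho=M(w+1,b)/M(w,b)$ and $1-\rho=M(w,b+1)/M(w,b)$.
These ratios telescope.
For each $Z\subseteq T$, the final amplitude of $\ket{V\cup Z}$ is the positive square root of $\nu(V\cup Z)/M(|V|,k-|T|-|V|)$, and the denominator does not depend on~$Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $D$ be the diagonal operator that multiplies $\ket T\ket V$ by $1$ if $(T,V)$ is admissible, and by $-1$ otherwise.
By Lemma~\ref{lem:urn}, $G$ maps the $+1$-eigenspace of $D$ onto the image of $\Pi_2$.
Hence $R_2=GDG^{-1}$, and to control $R_2$ it is enough to control $D$.

The operators $D$ and $R_1$, the preparation of $s$, and the counting in $G$ each take $O(n\log n)$ Hadamard, NOT, CNOT and Toffoli gates, besides the queries.
There remain the $n$ rotations in~$G$.
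To perform one within error $\eta$, compute its angle reversibly from $w$ and $r$ to $O(\log(1/\eta))$ bits, apply one fixed controlled rotation for each bit, and uncompute the angle.
By the Solovay--Kitaev theorem, this takes $\polylog(n/\eta)$ gates from our gate set.
We approximate the other gates in the same way, if necessary.

The whole algorithm consists of $O(nN\log n)$ such operations.
So we can take $1/\eta$ polynomial in $n/\eps$ and keep the total error in operator norm below $0.01$.
The acceptance probability then changes by at most $0.02$, which the bounds $0.81$ and $0.31$ can absorb.
The total time is $O(nN\polylog(n/\eps))$.
\end{proof}

\section{Conclusion and open problems}

Theorems~\ref{thm:query} and~\ref{thm:time} together give both parts of the main theorem of~\cite{ABRW}, using a single walk.
We end with two questions.

\begin{enumerate}
\item {\bf The last $\sqrt{\log k}$.}
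Our density for $p$ is spread over about $\log k$ scales so that it serves every value of $d$, and this is the only source of the logarithm in the query bound.
Bao, Gao and Yao~\cite{BGY} avoid it by first finding a good $d$.
Can one walk reach $O(\sqrt{k/\eps})$ without such a stage?

\item {\bf Group testing.}
Our walk uses Fourier samples, which a group testing oracle does not supply.
So it bypasses the gapped group testing theorem of~\cite{ABRW} and does not reprove it.
Does Lemma~\ref{lem:variance} lead to an equally short circuit for that problem?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABRW}
A.~Ambainis, A.~Belovs, O.~Regev, and R.~de~Wolf.
\newblock Efficient quantum algorithms for (gapped) group testing and junta testing.
\newblock In {\em Proc.\ of 27th ACM-SIAM SODA}, pages 903--922, 2016.
\newblock Numbering follows arXiv:1507.03126.

\bibitem{AS}
A.~At{\i}c{\i} and R.~A. Servedio.
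\newblock Quantum algorithms for learning and testing juntas.
\newblock {\em Quantum Information Processing}, 6(5):323--348, 2007.

\bibitem{BGY}
J.~Bao, M.~Gao, and P.~Yao.
\newblock Optimal quantum junta testing.
\newblock arXiv:2609.37926, 2026.

\bibitem{Bel13}
A.~Belovs.
\newblock Quantum walks and electric networks.
\newblock arXiv:1302.3143, 2013.

\bibitem{Bel15}
A.~Belovs.
\newblock Quantum algorithms for learning symmetric juntas via the adversary bound.
\newblock {\em Computational Complexity}, 24(2):255--293, 2015.

\bibitem{Blais}
E.~Blais.
\newblock Testing juntas nearly optimally.
\newblock In {\em Proc.\ of 41st ACM STOC}, pages 151--158, 2009.

\bibitem{BKT}
M.~Bun, R.~Kothari, and J.~Thaler.
\newblock The polynomial method strikes back: Tight quantum query bounds via dual polynomials.
\newblock In {\em Proc.\ of 50th ACM STOC}, 2018.

\bibitem{DN}
C.~M. Dawson and M.~A. Nielsen.
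\newblock The Solovay--Kitaev algorithm.
\newblock {\em Quantum Information and Computation}, 6(1):81--95, 2006.

\bibitem{FKRSS}
E.~Fischer, G.~Kindler, D.~Ron, S.~Safra, and A.~Samorodnitsky.
\newblock Testing juntas.
\newblock {\em Journal of Computer and System Sciences}, 68(4):753--787, 2004.

\bibitem{KMSS}
C.~Kayal, F.~Magniez, S.~Sen, and D.~Szab\'o.
\newblock Quantum query lower bounds from classical moment matching.
\newblock arXiv:2611.05117, 2026.

\bibitem{LMRSS}
T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v{S}palek, and M.~Szegedy.
\newblock Quantum query complexity of state conversion.
\newblock In {\em Proc.\ of 52nd IEEE FOCS}, pages 344--353, 2011.

\bibitem{MdW}
A.~Montanaro and R.~de~Wolf.
\newblock A survey of quantum property testing.
\newblock {\em Theory of Computing Graduate Surveys}, 7:1--81, 2016.

\bibitem{OD}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
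\newblock Cambridge University Press, 2014.

\bibitem{Saglam}
M.~Sa\u{g}lam.
\newblock Near log-convexity of measured heat in (discrete) time and consequences.
\newblock In {\em Proc.\ of 59th IEEE FOCS}, 2018.

\bibitem{SB}
R.~D. Somma and S.~Boixo.
\newblock Spectral gap amplification.
\newblock {\em SIAM Journal on Computing}, 42(2):593--610, 2013.

\bibitem{Szegedy}
M.~Szegedy.
\newblock Quantum speed-up of Markov chain based algorithms.
\newblock In {\em Proc.\ of 45th IEEE FOCS}, pages 32--41, 2004.

\end{thebibliography}

\end{document}
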